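\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\KAut}{KAut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}

\title[Finiteness of automorphism groups and real forms]{An effective Hodge index theorem and the finiteness problem for automorphism groups and real forms}
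\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J50, 14P05, 14J32, 14C20}

\begin{document}

\begin{abstract}
We prove a compactness criterion, modulo automorphisms, for nef classes on a smooth complex projective variety of any dimension with numerically trivial canonical class. It yields finite generation of the group of components of the automorphism group, and finiteness of real forms, for such varieties with a Fujiki relation. Both properties follow for every smooth complex projective variety of Picard number at most three. The main tool is an effective Hodge index theorem, valid on all smooth projective varieties with a constant depending only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Automorphism groups of projective varieties are now known to be much wilder than was once expected. What remains to be understood is where the wild behavior stops.

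\begin{question}\label{quest1}
For which smooth complex projective varieties $X$ do the following hold?
\begin{enumerate}
\item[(F1)] The group $\Aut(X)/\Aut_0(X)$ is finitely generated.
\item[(F2)] $X$ has at most finitely many real forms up to isomorphism.
\end{enumerate}
In particular, do they hold whenever $X$ is minimal?
\end{question}

Both properties fail for a sixfold of Lesieutre \cite{Le18}, for a surface of Dinh and Oguiso \cite{DO19}, and for the rational varieties of Dinh, Oguiso and Yu \cite{DOY22}. Each of them also fails for some rational surface (\cite{DOY23}, \cite{DOYZ26}). None of these examples is minimal, and (F2) for minimal varieties is \cite[Problem 1.3]{DO19}.

On the positive side, (F1) and (F2) hold if $\Aut(X)$ acts on the N\'eron--Severi group through a virtually solvable group, or if $X$ satisfies the Morrison--Kawamata cone conjecture (see \cite{CF19}, \cite{DGLOWY}). The first condition covers Picard number at most two. The second is a theorem for K3 surfaces, abelian varieties and hyperk\"ahler manifolds (\cite{St85}, \cite{PS12}, \cite{AV17}), where a Torelli theorem or the endomorphism algebra supplies the automorphisms. Neither is available for a general Calabi--Yau manifold.

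We give a method which needs neither and which works in every dimension. We first fix the notions involved.

\begin{definition}\label{def1}
Let $X$ be a smooth complex projective variety of dimension $n\ge2$.
\begin{enumerate}
\item Let $\Lambda={\rm NS}(X)/({\rm torsion})$, of rank $\rho=\rho(X)$. Let $N^1(X)=\Lambda\otimes\R$, and let $N_1(X)$ be its dual.
\item For a nef class $L\in N^1(X)$ with $L^n>0$ and for $\alpha\in N^1(X)$, set
$$\|\alpha\|_L^2:=\frac{2(\alpha\cdot L^{n-1})^2}{L^n}-\alpha^2\cdot L^{n-2}.$$
By the Hodge index theorem, $\|\cdot\|_L$ is a seminorm, and it is a norm if $L$ is ample. When $L^n=1$, we call $\deg\alpha:=\alpha\cdot L^{n-1}$ the degree of $\alpha$, and we define the covering radius
$$\mu(L):=\sup_{\alpha\in N^1(X)}\ \inf_{M\in\Lambda}\|\alpha-M\|_L .$$
\item Let $\KAut(X)$ be the group of holomorphic and anti-holomorphic automorphisms of $X$. It acts on $\Lambda$ by pulling back divisors, and this action preserves the ample cone and intersection numbers. We write $\Gamma_X$ for its image in ${\rm GL}(\Lambda)$.
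\item A \emph{Fujiki subspace} is a rational subspace $V\subset N^1(X)$ with a rational quadratic form $q$ of signature $(1,\dim V-1)$, such that:
\begin{itemize}
\item $V$ and $q$ are $\Gamma_X$-invariant;
\item $V$ contains a nef class on which $q$ is positive;
\item $n$ is even and, for some $c>0$, we have $D^n=c\,q(D)^{n/2}$ for all $D\in V$.
\end{itemize}
\end{enumerate}
\end{definition}

Here is our answer to Question \ref{quest1}, together with the criterion behind it.

\begin{theorem}\label{thm1}
Let $X$ be a smooth complex projective variety of dimension $n\ge2$.
\begin{enumerate}
\item Assume that $K_X\equiv0$. A set of nef classes $L$ with $L^n=1$ is contained in the $\Aut(X)$-orbit of a compact set of such classes if and only if $\mu$ is bounded on it.
\item If $K_X\equiv0$ and $X$ has a Fujiki subspace, then {\rm (F1)} and {\rm (F2)} hold.
\item If $\rho(X)\le3$, then {\rm (F1)} and {\rm (F2)} hold.
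\end{enumerate}
\end{theorem}

Part (1) is an analogue of Mahler's compactness criterion for lattices. It converts a condition that involves only the intersection form into automorphisms of $X$. In part (2), no symplectic form is assumed and the Picard number is arbitrary. In part (3), nothing is assumed on the dimension or on the canonical class.

The difficulty is to find a big line bundle of bounded degree. Integral classes near a multiple of $L$ are easy to find, but the nef cone may be very thin around $L$, so that these classes have no evident positivity. On a surface one uses the Riemann--Roch theorem, and on a hyperk\"ahler manifold one uses Huybrechts' projectivity criterion \cite{Hu99}. For Calabi--Yau threefolds, the corresponding boundedness problem is studied in \cite{Wi21} and \cite{BCY26}. The following theorem replaces these tools, and it holds with no assumption on $X$.

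\begin{theorem}\label{thm2}
For each $n\ge2$ there is a constant $C_n$ with the following property. Let $X$ be a smooth complex projective variety of dimension $n$, and let $L\in N^1(X)$ be an ample class with $L^n=1$.
\begin{enumerate}
\item Every $\alpha\in N^1(X)$ is the class of a difference $E-E'$ of effective $\R$-divisors of degree at most $C_n\|\alpha\|_L$.
\item There is a big line bundle on $X$ of degree at most $C_n\,\rho(X)\,\mu(L)$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm2} (1) is a quantitative counterpart of the description of the equality case of the Hodge index inequality, due to Shenfeld and van Handel \cite{SvH22} for convex bodies and to Hu and Xiao \cite{HX23} for nef classes. It is close in spirit to the stability of the anisotropic isoperimetric inequality \cite{FMP10}. Comparisons between the Hodge norm and norms defined by positive cones also appear in \cite{DF21}. Our proof starts from an idea of Lehmann and Xiao \cite{LX19}, namely to write a movable curve class as a derivative of the volume function. The new ingredient is a monotonicity formula for the inverse of the Hodge form (Lemma \ref{lem21}).

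\begin{remark}
Theorem \ref{thm2} (2) and \cite[Cor.~1.6]{Bi23} also give a statement in which $X$ varies. Fix $n$ and $C$. The smooth projective $n$-folds with $K_X\equiv0$ that have an ample class $L$ with $L^n=1$ and $\rho(X)\mu(L)\le C$ are birationally bounded.
\end{remark}

We do not settle Question \ref{quest1} for all minimal varieties, and we do not prove the cone conjecture. Theorem \ref{thm1} (1) says nothing about the part of the nef cone where $\mu$ is unbounded. In the proof of (2) we handle that part by hyperbolic geometry, and we have no substitute in general. So the following is left open.

\begin{question}
Do (F1) and (F2) hold if $K_X\equiv0$, the group $\Gamma_X$ is not virtually solvable, and $X$ has no Fujiki subspace?
\end{question}

We shall rely on three known results.

\begin{theorem}[Birkar]\label{thmB}
Given $n$ and $v>0$, there is $r>0$ with the following property. Let $Y$ be a projective klt variety of dimension $n$ with $K_Y\sim_\Q0$, and let $A$ be an ample $\Q$-Cartier Weil divisor on $Y$ with $A^n\le v$. Then $A^n\ge1/r$, and there is a very ample divisor $H$ with $H^n\le r$ and $A\cdot H^{n-1}\le r$.
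\end{theorem}

This combines three statements of \cite{Bi23}. Corollary 1.4 there gives the lower bound and a divisor $N\in|mA|$ with $m$ bounded. Corollary 1.6 bounds the pair $(Y,{\rm Supp}\,N)$. Theorem 1.7 bounds the coefficients of $N$.

\begin{theorem}[Serebrennikov]\label{thmS}
Let $X$ be a smooth projective variety of dimension $n$ with $K_X\equiv0$, and let $r>0$. Consider pairs $(Y,H)$, where $Y$ is a projective klt variety crepant birational to $X$ and $H$ is a very ample divisor with $H^n\le r$. There are finitely many such pairs up to isomorphism of $Y$ and numerical equivalence of $H$.
\end{theorem}

This is the conjunction of the finiteness of minimal models with bounded polarization and the finiteness of ample orbits, both proved in \cite{Ser26} for klt Calabi--Yau pairs.

\begin{theorem}\label{thmR}
If $\Gamma_X$ is finitely generated and has finitely many conjugacy classes of finite subgroups, then {\rm (F1)} and {\rm (F2)} hold. This is the case if $\Gamma_X$ is virtually solvable.
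\end{theorem}

Indeed, $\KAut(X)/\Aut_0(X)\to\Gamma_X$ has finite kernel \cite[Thm.~2.10]{Br19}. This gives (F1), and shows that $\KAut(X)/\Aut_0(X)$ has finitely many conjugacy classes of involutions. If $X$ has a real form, the set $H^1({\rm Gal}(\C/\R),\Aut(X)/\Aut_0(X))$ is therefore finite, and (F2) follows from \cite[Thm.~1.2]{DGLOWY}. A virtually solvable subgroup of ${\rm GL}(\Lambda)$ is virtually polycyclic, and such groups have the two stated properties \cite[Chaps.~2, 8]{Seg83}.

We write $\alpha\preceq\beta$ if $\beta-\alpha$ is pseudo-effective. For nef and big classes $A$ and $B$ on an $n$-fold, the sequence $A^{n-k}\cdot B^k$ is log-concave, and Siu's inequality reads
\begin{equation}\label{siu}
B\preceq n\,\frac{A^{n-1}\cdot B}{A^n}\,A
\end{equation}
(see \cite[Sects.~1.6, 2.2]{La04}). If $L$ is ample, then $\|\cdot\|_L$ also denotes the dual norm on $N_1(X)$. When $L^n=1$, both $L$ and $L^{n-1}$ have norm $1$. Finally, for all $\alpha,\beta\in N^1(X)$ and $L$ ample,
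\begin{equation}\label{cs}
|\alpha\cdot\beta\cdot L^{n-2}|\le\|\alpha\|_L\|\beta\|_L ,
\end{equation}
because the two quadratic forms agree on $\R L$ and are opposite on its orthogonal complement.

\section{An effective Hodge index theorem}\label{sect2}

This section proves Theorem \ref{thm2}. Everything comes from the following lemma.

\begin{lemma}\label{lem21}
Let $W$ be a smooth projective variety of dimension $n\ge2$. Let $A,B\in N^1(W)$ be nef and big, with $A-B\equiv\sum_je_jE_j$, where the $E_j$ are prime divisors and $e_j\ge0$. Set $H_s=(1-s)A+sB$. Fix $0<\theta<1$ and put
$$H:=H_\theta,\qquad I:=\sum_je_j\int_\theta^1\frac{(B^{n-1}\cdot E_j)^2}{H_s^{n-1}\cdot E_j}\,ds,$$
where the terms with $B^{n-1}\cdot E_j=0$ are omitted. Then, for every $\beta\in N^1(W)$,
$$(\beta\cdot B^{n-1})^2\le\|\beta\|_H^2\left(\frac{2(H\cdot B^{n-1})^2}{H^n}+(n-2)I\right).$$
\end{lemma}

\begin{proof}
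Since $H_s^{n-1}\cdot E_j\ge s^{n-1}B^{n-1}\cdot E_j$, we have for $s\ge\theta$
\begin{equation}\label{crude}
\frac{(B^{n-1}\cdot E_j)^2}{H_s^{n-1}\cdot E_j}\le\theta^{1-n}\,B^{n-1}\cdot E_j .
\end{equation}
We may therefore add the same small ample class to $A$ and $B$ and pass to the limit by dominated convergence. So assume that $A$ and $B$ are ample.

The form $(\alpha,\beta)\mapsto\alpha\cdot\beta\cdot H_s^{n-2}$ on $N^1(W)$ is non-degenerate. Hence there is a unique $u_s\in N^1(W)$, depending smoothly on $s$, with
\begin{equation}\label{us}
u_s\cdot H_s^{n-2}=B^{n-1}\quad\text{in }N_1(W).
\end{equation}
Set $r(s):=u_s\cdot B^{n-1}=u_s^2\cdot H_s^{n-2}$. As $u_1=B$, we have $r(1)=B^n>0$. If $n=2$, then $r$ is constant. If $n\ge3$, we differentiate \eqref{us} and intersect with $u_s$ to get
$$r'(s)=(n-2)\sum_je_j\,\big(u_s^2\cdot H_s^{n-3}\cdot E_j\big).$$
The Hodge index theorem on a resolution of $E_j$, together with \eqref{us}, gives
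$$u_s^2\cdot H_s^{n-3}\cdot E_j\le\frac{(u_s\cdot H_s^{n-2}\cdot E_j)^2}{H_s^{n-1}\cdot E_j}=\frac{(B^{n-1}\cdot E_j)^2}{H_s^{n-1}\cdot E_j}.$$
Integrating from $\theta$ to $1$, we obtain $-r(\theta)\le(n-2)I$ in all cases. Thus
$$\|u_\theta\|_H^2=\frac{2(H\cdot B^{n-1})^2}{H^n}-r(\theta)\le\frac{2(H\cdot B^{n-1})^2}{H^n}+(n-2)I .$$
Since $\beta\cdot B^{n-1}=\beta\cdot u_\theta\cdot H^{n-2}$, the result follows from \eqref{cs}.
\end{proof}

\begin{proposition}\label{prop22}
There is a constant $c_n$, depending only on $n\ge2$, with the following property. Let $X$ be a smooth projective $n$-fold, $L$ an ample class with $L^n=1$, and $\lambda\ge1$. Let $\gamma\in N_1(X)$ satisfy $\gamma\cdot L\le3$ and
$$\deg E\le\gamma\cdot E\le\lambda\deg E$$
for all prime divisors $E$ on $X$. Then $\|\gamma\|_L^2\le c_n\lambda$.
\end{proposition}

\begin{proof}
The volume function is of class $C^1$ on the big cone \cite[Thm.~A]{BFJ09}. For a big class $D$, define $\gamma_D\in N_1(X)$ by
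$$\gamma_D\cdot\beta=\frac1n\,\frac{d}{dt}\Big|_{t=0}\vol(D+t\beta).$$
Then $\gamma_D$ is continuous and homogeneous of degree $n-1$ in $D$, and $\gamma_D\cdot D=\vol(D)$.

\begin{claim}\label{claim23}
There is a big class $D_0$ with $\gamma_{D_0}=\gamma$ and $\deg D_0\le9$.
\end{claim}

\begin{proof}
The class $\gamma$ is positive on non-zero pseudo-effective classes. So the set of pseudo-effective $D$ with $\gamma\cdot D=1$ is compact, and the volume attains a positive maximum on it at a big class $D_0$. Then $\gamma_{D_0}$ is a positive multiple of $\gamma$. Rescale $D_0$ so that $\gamma_{D_0}=\gamma$, and put $v=\vol(D_0)=\gamma\cdot D_0$. By maximality,
$$v^{1-n}=\frac{\vol(D_0)}{(\gamma\cdot D_0)^n}\ge\frac{L^n}{(\gamma\cdot L)^n}\ge3^{-n}.$$
Hence $\deg D_0\le\gamma\cdot D_0=v\le9$.
\end{proof}

Let $D$ be a big $\Q$-divisor close to $D_0$ and put $\eta=\gamma_D$. The pseudo-effective classes of degree $1$ form a compact set, so we may assume that
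\begin{equation}\label{eta}
\deg D\le10,\qquad\eta\cdot L\le4,\qquad0<\eta\cdot E\le2\lambda\deg E
\end{equation}
for all prime divisors $E$. By continuity, it suffices to show that $\|\eta\|_L^2\le c_n\lambda$.

For a prime divisor $E$, the number $\eta\cdot E$ is the restricted volume $\vol_{X|E}(D)$ \cite[Thm.~B, Cor.~C]{BFJ09}. The restricted volume vanishes on every component of the augmented base locus $\mathbf B_+(D)$ \cite[Thm.~5.7]{ELMNP09}. So $\mathbf B_+(D)$ contains no divisor, by \eqref{eta}.

Let $m$ run through the large factorials. Let $\pi_m:W_m\to X$ be a log resolution of the base ideal of $|mD|$, and write
$$\pi_m^*D\sim_\Q B_m+N_m,$$
where $mB_m$ is the free part and $mN_m$ is the fixed part. Then $B_m$ is nef and big, and $N_m$ is effective and $\pi_m$-exceptional. We write $E_m$ for the strict transform of a prime divisor $E\subset X$. Fujita's approximation theorem \cite[Thm.~11.4.11]{La04} and its restricted version \cite[Thm.~2.13]{ELMNP09} give
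\begin{equation}\label{fujita}
B_m^n\to\vol(D),\qquad B_m^{n-1}\cdot E_m\to\eta\cdot E .
\end{equation}
A very general member $E$ of a very ample linear system satisfies $\pi_m^*E=E_m$ for all $m$. Such divisors span $N^1(X)$, so
\begin{equation}\label{fujita2}
\pi_m^*\beta\cdot B_m^{n-1}\to\eta\cdot\beta\qquad\text{for all }\beta\in N^1(X).
\end{equation}

Set $T=11n$ and $A_m=T\pi_m^*L$. We have $B_m\cdot\pi_m^*L^{n-1}=\deg D\le10$. So \eqref{siu} gives $B_m\preceq10n\,\pi_m^*L$, and hence $D\preceq10nL$. Thus $TL-D$ is big, and we fix an effective $\R$-divisor
$$G=\sum_jg_jG_j\equiv TL-D$$
with prime components $G_j$. Note that $\eta\cdot G\le T\,\eta\cdot L\le4T$. On $W_m$ we have
\begin{equation}\label{decomp}
A_m-B_m\equiv\pi_m^*G+N_m=\sum_jg_jG_{j,m}+F_m
\end{equation}
with $F_m$ effective. By \eqref{fujita} and \eqref{fujita2},
\begin{equation}\label{orth}
F_m\cdot B_m^{n-1}\to T\,\eta\cdot L-\vol(D)-\eta\cdot G=\eta\cdot(TL-D-G)=0 .
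\end{equation}

Fix $0<\theta\le1/2$. We apply Lemma \ref{lem21} to \eqref{decomp}, and we write $H_m=(1-\theta)A_m+\theta B_m$ and $I_m$ for the resulting class and integral.

\begin{claim}\label{claim24}
$\limsup_mI_m\le2^{n+2}T\lambda$.
\end{claim}

\begin{proof}
By \eqref{crude} and \eqref{orth}, the contribution of $F_m$ tends to $0$. Put $w_j=B_m^{n-1}\cdot G_{j,m}$. For $0\le s\le1$,
$$((1-s)A_m+sB_m)^{n-1}\cdot G_{j,m}\ge(1-s)^{n-1}\deg G_j+s^{n-1}w_j\ge2^{1-n}\min\{\deg G_j,\,w_j\}.$$
So the contribution of $G_{j,m}$ is at most $2^{n-1}g_jw_j\max\{1,\,w_j/\deg G_j\}$. By \eqref{fujita} and \eqref{eta}, $w_j$ tends to $\eta\cdot G_j\le2\lambda\deg G_j$. Therefore $\limsup I_m\le2^n\lambda\,\eta\cdot G\le2^{n+2}T\lambda$.
\end{proof}

Next, $H_m^n\ge(T/2)^n\ge1$, and $H_m\cdot B_m^{n-1}\le A_m\cdot B_m^{n-1}$, which tends to $T\,\eta\cdot L\le4T$.

Now fix $\beta\in N^1(X)$. The intersection numbers of $\pi_m^*\beta$, $A_m$ and $B_m$ are bounded independently of $m$. To see this, write $\beta$ as a difference of ample classes, and note that a product of nef classes does not decrease when $B_m$ is replaced by $A_m$. Consequently
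$$\|\pi_m^*\beta\|_{H_m}^2=\|\beta\|_{TL}^2+O(\theta)=T^{n-2}\|\beta\|_L^2+O(\theta),$$
uniformly in $m$. In Lemma \ref{lem21}, applied to $\pi_m^*\beta$, we let $m\to\infty$ and then $\theta\to0$. By \eqref{fujita2} and Claim \ref{claim24},
$$(\eta\cdot\beta)^2\le T^{n-2}\big(32T^2+(n-2)2^{n+2}T\lambda\big)\|\beta\|_L^2 .$$
As $T=11n$ and $\lambda\ge1$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $P\subset N^1(X)$ be the convex body of pseudo-effective classes of degree at most $1$. Let $\gamma\in N_1(X)$ satisfy $|\gamma\cdot D|\le1$ for all $D\in P$. Then Proposition \ref{prop22} applies to $\gamma+2L^{n-1}$ with $\lambda=3$, and so
$$\|\gamma\|_L\le b_n:=\sqrt{3c_n}+2 .$$
By duality, the convex hull of $P\cup(-P)$ contains the ball of radius $1/b_n$ about the origin. Since $0\in P$, so does $P-P$.

Thus every $\alpha\ne0$ is a difference of two pseudo-effective classes of degree at most $b_n\|\alpha\|_L$. Adding $\|\alpha\|_LL$ to both makes them big, hence classes of effective $\R$-divisors. This proves (1).

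Let $g$ be the centroid of $P$. By the Minkowski--Radon inequality, $-(P-g)\subset\rho\,(P-g)$, and so $P-P\subset(\rho+1)(P-g)$. Hence $P$ contains a ball of radius $1/(b_n(\rho+1))$. For $t=2b_n(\rho+1)\mu(L)$, the body $tP$ contains a ball of radius $2\mu(L)$, so its interior meets $\Lambda$. An interior point of $tP$ is big and has degree at most $t$. This proves (2), and we may take $C_n=4b_n$ for both parts.
\end{proof}

\section{Proof of Theorem \ref{thm1} (1)}\label{sect3}

In this section and the next, $K_X\equiv0$, and therefore $K_X\sim_\Q0$. We first show that big line bundles of bounded degree suffice for compactness.

\begin{proposition}\label{prop31}
Let $(L_i)$ be a sequence of nef classes with $L_i^n=1$. Assume that there are big classes $M_i\in\Lambda$ and a constant $C$ with $M_i\cdot L_i^{n-1}\le C$. Then, after passing to a subsequence, there are $g_i\in\Aut(X)$ such that $g_i^*L_i$ converges.
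\end{proposition}

\begin{proof}
Below, $C_1,C_2,\dots$ are constants independent of $i$. We regard $M_i$ as a divisor. It is $\Q$-linearly equivalent to a positive multiple of $K_X+\Delta$ for some klt pair $(X,\Delta)$. By \cite{BCHM10}, it has an ample model $\varphi_i:X\dashrightarrow Y_i$. This is a birational contraction, so it is crepant, $Y_i$ is klt, and $K_{Y_i}\sim_\Q0$. The Weil divisor $A_i=\varphi_{i*}M_i$ is $\Q$-Cartier and ample.

We compute on a common resolution of $X$ and $Y_i$, and omit pull-backs. There $A_i\preceq M_i$, so $A_i\cdot L_i^{n-1}\le C$. Log-concavity gives
$$A_i^{n-1}\cdot L_i\le C^{n-1},\qquad A_i^n\le C^n .$$
By Theorem \ref{thmB}, $A_i^n\ge1/C_1$, and $Y_i$ has a very ample divisor $H_i$ with $H_i^n\le C_1$ and $A_i\cdot H_i^{n-1}\le C_1$. Two applications of \eqref{siu} give $L_i\preceq C_2A_i\preceq C_3H_i$. Pushing forward to $X$, we get
\begin{equation}\label{dom}
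L_i\preceq C_3\,\varphi_i^*H_i\quad\text{in }N^1(X).
\end{equation}

By Theorem \ref{thmS}, we may pass to a subsequence and assume that $Y_i=Y$ and $H_i\equiv H$ are independent of $i$. Set $h_i=\varphi_i^{-1}\circ\varphi_1:X\dashrightarrow X$. As $X$ is smooth and $K_X\equiv0$, the map $h_i$ is an isomorphism in codimension one. Hence $h_i^*$ is a linear automorphism of $N^1(X)$ which preserves the pseudo-effective cone and the volume, and $h_i^*\varphi_i^*H=\varphi_1^*H$. By \eqref{dom},
$$0\preceq h_i^*L_i\preceq C_3\,\varphi_1^*H .$$
These inequalities define a compact set. So we may assume that $h_i^*L_i$ converges to a class $L_\infty$. It has volume $1$, and so it is big.

Since $L_\infty$ is big, there are $\varepsilon>0$ and a polytope of klt boundaries, all containing a fixed general ample $\Q$-divisor, whose classes cover a neighborhood of $\varepsilon L_\infty$. For large $i$, choose $\Delta_i\equiv\varepsilon h_i^*L_i$ in this polytope. The map $h_i$ is small and $h_{i*}(K_X+\Delta_i)\equiv\varepsilon L_i$ is nef. So $h_i$ is a weak log canonical model of $(X,\Delta_i)$. By \cite[Thm.~E]{BCHM10}, there are only finitely many such maps up to isomorphisms of the target. Passing to a subsequence once more, we can write $h_i=g_i\circ h$ with $g_i\in\Aut(X)$ and $h$ fixed. Then $h^*g_i^*L_i$ converges, and hence so does $g_i^*L_i$.
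\end{proof}

We now prove Theorem \ref{thm1} (1). The function $\mu$ is $\Aut(X)$-invariant. It is upper semicontinuous on the set of nef classes of volume $1$, since the supremum in its definition can be taken over a fixed compact fundamental domain of $\Lambda$. So $\mu$ is bounded on the orbit of any compact set.

Conversely, let $L$ be nef with $L^n=1$ and $\mu(L)\le C$. Fix an ample class $H$, and let $L_\varepsilon$ be the multiple of $L+\varepsilon H$ of volume $1$. For small $\varepsilon>0$, we have $\mu(L_\varepsilon)\le C+1$, and every big class $M$ satisfies
\begin{equation}\label{perturb}
M\cdot L^{n-1}\le M\cdot(L+\varepsilon H)^{n-1}\le2\,M\cdot L_\varepsilon^{n-1}.
\end{equation}
By Theorem \ref{thm2} (2) for $L_\varepsilon$, there is a big $M\in\Lambda$ with $M\cdot L^{n-1}\le2C_n\rho\,(C+1)$. Proposition \ref{prop31} now shows that no sequence of such classes $L$ can leave every compact set modulo $\Aut(X)$. This is the assertion.

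\section{Proof of Theorem \ref{thm1} (2)}\label{sect4}

A Fujiki subspace gives control of the lattice $\Lambda\cap V$ only. We compensate for this with a bound on the second Chern class. The next lemma follows the method of Miyaoka \cite{Mi87}.

\begin{lemma}\label{lem41}
Let $L$ be an ample class with $L^n=1$, and let $E$ be a prime divisor. Then
$$\|E\|_L^2\le3(\deg E)^2+2\,c_2(X)\cdot L^{n-2}.$$
\end{lemma}

\begin{proof}
By continuity, we may assume that $L$ is a real multiple of a rational class. Let $\mathcal F$ be the kernel of the natural map $T_X\to\mathcal O_E(E)$. This map is surjective at the smooth points of $E$, so its cokernel defines an effective cycle $Z$ of codimension two in $X$, possibly zero. Numerically,
$$\ch_1(\mathcal F)=-E,\qquad\ch_2(\mathcal F)=-c_2(X)-\tfrac12E^2+Z .$$
By Yau's theorem, $T_X$ is semistable of degree $0$. So the Harder--Narasimhan factors $\mathcal G_k$ of $\mathcal F$ have degrees $d_k\le0$, and $\sum_kd_k=-\deg E$. Bogomolov's inequality \cite[Thm.~7.3.1]{HL10} and the Hodge index theorem give
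$$2\ch_2(\mathcal G_k)\cdot L^{n-2}\le\frac{c_1(\mathcal G_k)^2\cdot L^{n-2}}{{\rm rank}\,\mathcal G_k}\le d_k^2 .$$
Summing over $k$, we get $-2c_2(X)\cdot L^{n-2}-E^2\cdot L^{n-2}\le(\deg E)^2$, which is the assertion.
\end{proof}

\begin{proposition}\label{prop42}
Let $\kappa>0$, and set $\delta=(2c_n\sqrt{1+\kappa}+1)^{-1}$, where $c_n$ is the constant of Proposition \ref{prop22}. Let $L$ be a nef class with $L^n=1$ and $c_2(X)\cdot L^{n-2}<\kappa$. Assume that $\|M-kL\|_L<\delta k$ for some $M\in\Lambda$ and $k>0$. Then there is a big class $M'\in\Lambda$ with $M'\cdot L^{n-1}\le2(3k+\rho)$.
\end{proposition}

\begin{proof}
The assumptions are open conditions on $L$. By \eqref{perturb}, it is enough to find $M'$ of degree at most $3k+\rho$ when $L$ is ample.

Call a prime divisor \emph{small} if its degree is at most $1$. Let $\Sigma\subset N^1(X)$ be the convex hull of $0$ and of the classes $E/\deg E$ with $E$ small. Put $\alpha=M/k-L$, so that $\|\alpha\|_L<\delta$.

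\begin{claim}\label{claim43}
The class $L+\alpha+S$ is big for some $S\in\Sigma$.
\end{claim}

\begin{proof}
Suppose not. Then the convex set $L+\alpha+\Sigma$ is disjoint from the open convex cone of big classes. So some non-zero $\gamma_0\in N_1(X)$ is non-negative on the big cone and non-positive on $L+\alpha+\Sigma$. We have $\gamma_0\cdot\alpha\le-\gamma_0\cdot L<0$, and we normalize $\gamma_0$ by $\gamma_0\cdot\alpha=-1$. Then $\gamma_0\cdot L\le1$, and $\gamma_0\cdot E\le\deg E$ for every small $E$.

Set $\gamma=\gamma_0+L^{n-1}$. Then $1\le\gamma\cdot L\le2$, and in particular $\|\gamma\|_L\ge1$. Every prime divisor $E$ satisfies $\gamma\cdot E\ge\deg E$. If $E$ is small, then $\gamma\cdot E\le2\deg E$. If $E$ is not small, then Lemma \ref{lem41} gives
$$\gamma\cdot E\le\|\gamma\|_L\|E\|_L\le2\sqrt{1+\kappa}\,\|\gamma\|_L\deg E .$$
Thus Proposition \ref{prop22} applies with $\lambda=2\sqrt{1+\kappa}\,\|\gamma\|_L$, and it yields $\|\gamma\|_L\le2c_n\sqrt{1+\kappa}$. Therefore
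$$1=|\gamma_0\cdot\alpha|\le(\|\gamma\|_L+1)\,\|\alpha\|_L<1,$$
a contradiction.
\end{proof}

By Carath\'eodory's theorem for cones, $S\equiv\sum_js_jE_j$ with $s_j\ge0$ and with at most $\rho$ small divisors $E_j$. The class
$$M':=M+\sum_j\lceil ks_j\rceil E_j$$
is integral and big. Since $\deg M\le2k$ and $\deg S\le1$, its degree is at most $3k+\rho$.
\end{proof}

Now let $(V,q)$ be a Fujiki subspace. By Theorem \ref{thmR}, we may assume that $\Gamma:=\Gamma_X$ is not virtually solvable, and we must show that $\Gamma$ is finitely generated and has finitely many conjugacy classes of finite subgroups.

Multiply $q$ by a positive real number so that $D^n=q(D)^{n/2}$ on $V$. For $L,\alpha\in V$ with $q(L)=1$, the expansion of $(L+t\alpha)^n$ gives
\begin{equation}\label{fuj}
\alpha\cdot L^{n-1}=q(\alpha,L),\qquad\alpha^2\cdot L^{n-2}=\frac{q(\alpha)+(n-2)\,q(\alpha,L)^2}{n-1}.
\end{equation}
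By the first formula, all nef classes with $q=1$ lie on one sheet $\Hy$ of the hyperboloid $\{q=1\}\subset V$. We regard $\Hy$ as a real hyperbolic space.

Let $G$ be the group of isometries of the lattice $\Lambda\cap V$ which preserve $\Hy$. The homomorphism $\Gamma\to G$ has finite kernel. Indeed, the kernel fixes a big class $D$, so it preserves the convex body $\{\alpha\,|\,-D\preceq\alpha\preceq D\}$. Thus $\Gamma$ acts properly discontinuously on $\Hy$, and the action is non-elementary.

The group $G$ is an arithmetic lattice. So there is a $G$-invariant, locally finite family $\mathcal B$ of open horoballs with disjoint closures, possibly empty, whose complement $\Hy_0$ is compact modulo $G$.

The limit set of $\Gamma$ consists of nef isotropic rays, because it is the set of limits of the orbit of a nef class. Let $V_+\subset V$ be its real linear span, and put
$$\Omega:=\{L\in\Hy\cap V_+\,|\,L\text{ is nef}\},\qquad\Omega_0:=\Omega\cap\Hy_0 .$$
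The set $\Omega$ is closed, geodesically convex and $\Gamma$-invariant. It is not empty, since it contains the geodesic between any two limit points.

\begin{claim}\label{claim44}
The number $c_2(X)\cdot L^{n-2}$ is independent of $L\in\Omega$.
\end{claim}

\begin{proof}
The space $V_+$ is Lorentzian of dimension at least $3$. We check that $\Gamma$ acts irreducibly on it. Let $0\ne U\subsetneq V_+$ be an invariant subspace. If $q|_U$ were degenerate, then $\Gamma$ would fix an isotropic line, which is impossible for a non-elementary group. So either $U$ or its orthogonal complement in $V_+$ meets $\Hy$. That subspace then contains the limit set, contrary to the definition of $V_+$.

By \cite[Prop.~1]{BH04}, the Zariski closure of the image of $\Gamma$ in ${\rm O}(V_+)$ contains the identity component of ${\rm O}(V_+)$. The latter is transitive on $\Hy\cap V_+$. Since the polynomial $L\mapsto c_2(X)\cdot L^{n-2}$ is $\Gamma$-invariant, the claim follows.
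\end{proof}

\begin{claim}\label{claim45}
$\Omega_0$ is compact modulo $\Gamma$.
\end{claim}

\begin{proof}
By \eqref{fuj}, for $L\in\Omega$ the seminorm $\|\cdot\|_L$ is given on $V$ by
$$\|\alpha\|_L^2=\frac{n\,q(\alpha,L)^2-q(\alpha)}{n-1}.$$
The right side defines a continuous $G$-equivariant family of Euclidean norms on $V$, indexed by all $L\in\Hy$. As $\Hy_0$ is compact modulo $G$, the covering radius of $\Lambda\cap V$ in $V$ for these norms is bounded on $\Hy_0$, say by $\mu_0$.

Choose $\kappa>0$ larger than the number in Claim \ref{claim44}. Let $\delta$ be as in Proposition \ref{prop42}, and fix $k>\mu_0/\delta$. For each $L\in\Omega_0$, there is $M\in\Lambda\cap V$ with $\|M-kL\|_L\le\mu_0<\delta k$. So there is a big integral class of degree at most $2(3k+\rho)$ with respect to $L$. Since $\Omega_0$ is closed and $\Gamma$-invariant, the claim follows from Proposition \ref{prop31}.
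\end{proof}

The rest is a standard argument for geometrically finite groups. The stabilizer in $\Gamma$ of a horoball acts properly discontinuously by Euclidean isometries on its boundary. By Bieberbach's theorem, it is finitely generated and virtually abelian. In particular, $\Omega$ is not contained in a single member of $\mathcal B$. Since $\Omega$ is connected, each member of $\mathcal B$ that meets $\Omega$ has a boundary point in $\Omega_0$.

Choose a compact set $K\subset\Omega_0$ with $\Gamma K=\Omega_0$. Let $B_1,\dots,B_r$ be the members of $\mathcal B$ whose closures meet $K$, and let $\Gamma_j$ be the stabilizer of $B_j$. Then the $\Gamma$-translates of
$$F:=K\cup\bigcup_{j=1}^r\big(\Omega\cap\overline{B_j}\big)$$
cover $\Omega$.

Let $\Gamma'$ be the subgroup generated by the groups $\Gamma_j$, by the finite set $\{g\in\Gamma\,|\,gK\cap K\ne\emptyset\}$, and by one element sending $B_j$ to $B_l$ for each pair $(j,l)$ for which there is one. It is finitely generated. If $gF\cap F\ne\emptyset$, then either $gK\cap K\ne\emptyset$, or $gB_j=B_l$ for some $j$ and $l$. In both cases $g\in\Gamma'$. So $\Gamma'F$ and $(\Gamma\setminus\Gamma')F$ are disjoint. They are closed by local finiteness, and they cover the connected set $\Omega$. Hence $\Gamma=\Gamma'$, and $\Gamma$ is finitely generated.

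Finally, a finite subgroup of $\Gamma$ fixes a point of $\Omega$, namely the normalized sum of any of its orbits in $\Omega$. After conjugation, this point lies in $K$ or in some $B_j$. The subgroup is then contained in the finite set $\{g\in\Gamma\,|\,gK\cap K\ne\emptyset\}$ or in $\Gamma_j$. Each $\Gamma_j$ has finitely many conjugacy classes of finite subgroups, so the same is true of $\Gamma$. By Theorem \ref{thmR}, this completes the proof of Theorem \ref{thm1} (2).

\section{Proof of Theorem \ref{thm1} (3)}\label{sect5}

Let $\rho(X)\le3$, with no assumption on $K_X$. By Theorem \ref{thmR}, we may assume that $\Gamma_X$ is not virtually solvable. Its Zariski closure in ${\rm GL}(\Lambda\otimes\C)$ then contains a non-trivial connected semisimple subgroup $S$. This group fixes the class of $K_X$ and the polynomial $\Phi(D)=D^n$. As $\rho\le3$, there are three possibilities:
\begin{itemize}
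\item $S={\rm SL}_2(\C)$, acting on $\C^2\oplus\C^{\rho-2}$ through the first summand;
\item $\rho=3$ and $S={\rm SL}_3(\C)$;
\item $\rho=3$ and $S={\rm SO}(q)$ for a non-degenerate quadratic form $q$.
\end{itemize}
In the first two cases, every $S$-invariant polynomial depends on at most $\rho-2$ linear forms. But the Hessian of $\Phi$ at an ample class is non-degenerate, by the Hodge index theorem. So the third case holds.

The action of $S$ has no non-zero fixed vector, and therefore $K_X\equiv0$. The invariants of $S$ are the polynomials in $q$, so $n$ is even and $\Phi=c\,q^{n/2}$ with $c\ne0$. Since $\Phi$ has rational coefficients and $q$ is its only irreducible factor, we may take $q$ rational. The form $q$ does not vanish on the ample cone. We choose its sign so that it is positive there, and then $c>0$. By \eqref{fuj} and the Hodge index theorem, $q$ is negative definite on the orthogonal complement of an ample class. So $q$ has signature $(1,2)$. The group $\Gamma_X$ preserves $\Phi$ and the ample cone, and hence it preserves $q$.

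Thus $(N^1(X),q)$ is a Fujiki subspace, and Theorem \ref{thm1} (3) follows from Theorem \ref{thm1} (2).

\end{document}
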